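# COUNTING INTEGERS COMPOSED OF GIVEN PRIMES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that the number of integers up to $x$ composed of $n$ given primes equals an explicit polynomial of degree $n$ in $\log x$, with error $O((\log x)^{0.61(n-1)})$. Baker's theory gives an exponent only slightly less than $n-1$. For Riesz means of order at least $2H_{n-1}-1$, where $H_k$ is the $k^{\text{th}}$ harmonic number, we obtain the error $O((\log x)^{\varepsilon})$, which is best possible apart from $\varepsilon$. We also count these integers in short intervals, and so determine the exponent of the largest gap between them to within a factor of $2$. The proofs combine a criterion for the size of the error with G. V. Chudnovsky's recent bound for linear forms in logarithms.

## 1. INTRODUCTION

In his first letter to G. H. Hardy, S. Ramanujan stated that the number of integers $2^a3^b$ up to $x$ is
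$$\frac{\log 2x\,\log 3x}{2\log 2\log 3}.$$
To make this precise one must count lattice points in a triangle, a problem studied by Hardy and J. E. Littlewood [7] (see [6], Chapter V). With $n$ primes the triangle becomes a simplex. In this paper we estimate the error for every $n$.

Fix distinct primes $p_1,\dots,p_n$, where $n\ge2$, and let $S$ be the set of positive integers having no other prime factor. Put $\lambda_k:=\log p_k$, and for an integer $j\ge0$ define
$$N_j(t):=\frac1{j!}\sum_{m\in S,\ \log m\le t}(t-\log m)^j. \tag{1}$$
Thus $N_0(\log x)$ counts the elements of $S$ up to $x$, and $N_1,N_2,\dots$ are its Riesz means. The expected approximation is the polynomial
$$P_j(t):=\operatorname*{Res}_{s=0}\frac{Z(s)e^{st}}{s^{j+1}},\qquad Z(s):=\prod_{k=1}^n\frac1{1-e^{-\lambda_ks}}. \tag{2}$$
With $T:=t+\frac12\sum\lambda_k$, it begins
$$P_j(t)=\frac1{\lambda_1\cdots\lambda_n}\left(\frac{T^{n+j}}{(n+j)!}-\frac{\sum\lambda_k^2}{24}\,\frac{T^{n+j-2}}{(n+j-2)!}+\cdots\right).$$

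Polynomial approximations to $N_0$ were studied by D. H. Lehmer [8], D. C. Spencer [12] and F. Beukers [2]. Spencer showed that the error $N_0-P_0$ is $O(t^\varepsilon)$ for almost all real $\lambda_k$, and M. Skriganov [11] and B. Borda [3] obtained small errors for algebraic polytopes. For logarithms of primes, Baker's theory [1] yields $O(t^{n-1-\delta})$ with a small $\delta>0$ depending on the primes. This justifies only the terms in $t^n$ and $t^{n-1}$, and we know of no earlier result that justifies a third term for every set of $n$ primes.

Writing $H_k:=\sum_{i=1}^k i^{-1}$, with $H_0:=0$, and
$$\kappa(n,j):=\max_{0\le k\le n-1}k\left(\frac{1-j}2+H_{n-1}-H_k\right), \tag{3}$$
we prove the following.

**Asymptotic Formula.** *For every $\varepsilon>0$,*
$$N_j(t)=P_j(t)+O\big(t^{\kappa(n,j)+\varepsilon}\big).$$
*Here $\kappa(n,0)\le(n-1)/\sqrt e$, and $\kappa(n,j)=0$ when $j\ge2H_{n-1}-1$.*

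Table 1 lists the first exponents, together with the least order $j_n$ for which $\kappa(n,j_n)=0$.

TABLE 1.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\kappa(n,0)$ | 1/2 | 1 | 5/3 | 9/4 | 57/20 | 52/15 | 85/21 |
| $j_n$ | 1 | 2 | 3 | 4 | 4 | 4 | 5 |

For example, the number of integers up to $x$ with no prime factor greater than $7$ is
$$\frac{2T^4-(\log^22+\log^23+\log^25+\log^27)\,T^2}{48\log2\log3\log5\log7}+O(T^{5/3+\varepsilon}),\qquad T=\log(x\sqrt{210}).$$

R. Tijdeman [13] proved that consecutive elements $m<m'$ of $S$ satisfy $m'-m\ll m/(\log m)^\theta$ for some $\theta>0$ depending on the primes. We show that

*every $\theta<(n-1)/2$ is admissible, whatever the primes.*

No $\theta>n-1$ is admissible.

The only arithmetic input is the following result of G. V. Chudnovsky ([5], Corollary 1.2). Its proof extends the method by which OpenAI [10] showed that $\pi$ has irrationality exponent $2$; see also J. Liu, K. Jiang and P. Zhang [9].

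**Chudnovsky's Theorem.** *Let $a_1,\dots,a_d$ be multiplicatively independent positive rationals. For every $\varepsilon>0$ there is $C>0$ such that, for all nonzero $b\in\mathbf Z^d$,*
$$|b_1\log a_1+\cdots+b_d\log a_d|\ge C\max_k|b_k|^{-d-\varepsilon}. \tag{4}$$

For $n=2$ our results amount to inserting (4), which for $d=2$ is in [4], into the classical theory. What is new is the case $n\ge3$, where any subset of the factors of $Z$ may have poles close together. The use of a contour integral goes back to [7] and [12], and the spacing argument in the Appendix is a familiar device for sums of reciprocals of fractional parts.

We fall short of the expected bound $N_0-P_0=O(t^\varepsilon)$, which remains open. The optimal exponent is reached only for $j\ge j_n$. Also, our constants are ineffective, because the one in (4) is.

In §2 we derive from (4) a bound for simultaneous approximation. In §3 we give a necessary and sufficient condition for the error to have a prescribed order, and in §4 we deduce the Asymptotic Formula. Short intervals are treated in §5. The Appendix contains the proof of an integral estimate used in §3.

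Throughout, $\|v\|$ is the distance from $v$ to the nearest integer, and
$$c:=\frac1{4\max_k\lambda_k}.$$
Implied constants may depend on the primes, on $j$, and on the fixed exponents $\varepsilon$, $\kappa$, $\theta$.

## 2. SIMULTANEOUS APPROXIMATION OF THE LOGARITHMS

**Lemma 1.** *Let $I\subset\{1,\dots,n\}$ have $r+1\ge2$ elements, and let $\varepsilon>0$. For all real $v$ and all integers $x_k$ $(k\in I)$, not all zero,*
$$\max_{k\in I}|v\lambda_k-x_k|\gg(1+|v|)^{-2/r-\varepsilon}.$$

*Proof.* Call the maximum $\delta$. We may assume that $\delta<1/2$. Then $|v|\ge c$, since some $x_k$ is nonzero, and $x_k=O(|v|)$ for every $k\in I$.

For an integer $B\ge1$, there are $(B+1)^{r+1}$ integer vectors $(b_k)_{k\in I}$ with $0\le b_k\le B$. On them the sum $\sum b_kx_k$ takes $O(B|v|)$ values. Hence for some $B\ll|v|^{1/r}$ two of the vectors give the same value. Their difference $b$ is nonzero and satisfies $|b_k|\le B$ and $\sum b_kx_k=0$. By (4) with $d=r+1$,
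$$|v|\,B^{-r-1-\varepsilon}\ll\Big|v\sum b_k\lambda_k\Big|=\Big|\sum b_k(v\lambda_k-x_k)\Big|\ll B\delta.$$
Therefore $\delta\gg|v|B^{-r-2-\varepsilon}\gg|v|^{-(2+\varepsilon)/r}$, and the lemma follows. ●

## 3. A CRITERION FOR THE ERROR TERM

For $0<\sigma\le1$ and real $v$, set
$$F_\sigma(v):=\prod_{k=1}^n\frac1{\sigma+\|v\lambda_k\|}.$$
The identity
$$|1-e^{-\lambda(a+2\pi iv)}|^2=(1-e^{-\lambda a})^2+4e^{-\lambda a}\sin^2\pi\lambda v,$$
valid for real $a$, shows that
$$|Z(\pm\sigma+2\pi iv)|\asymp F_\sigma(v). \tag{5}$$
Also, termwise integration of (1) gives
$$\int_0^\infty N_j(t)e^{-st}\,dt=\frac{Z(s)}{s^{j+1}},\qquad\operatorname{Re}s>0. \tag{6}$$

**Lemma 2.** *Let $\kappa\ge0$, and suppose that $F_\sigma(v)\le Cv^{j+1}\sigma^{-1-\kappa}$ whenever $v\ge c$ and $0<\sigma\le1$. Then for $0<\sigma\le1/2$ and $V\ge2$,*
$$\int_c^V\frac{F_\sigma(v)}{v^{j+1}}\,dv\ll C\sigma^{-\kappa}\Big(\log\frac1\sigma\Big)^n\log V.$$

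We postpone the proof to the Appendix.

**Theorem 3.** *For $\kappa\ge0$ and $j\ge0$, conditions (a) and (b) are equivalent.*

(a) *For every $\varepsilon>0$, we have $N_j(t)-P_j(t)=O(t^{\kappa+\varepsilon})$ as $t\to\infty$.*

(b) *For every $\varepsilon>0$, we have $F_\sigma(v)\ll v^{j+1}\sigma^{-1-\kappa-\varepsilon}$ for $v\ge c$ and $0<\sigma\le1$.*

*Proof.* Assume (a), and let $s=\sigma+2\pi iv$ with $v\ge c$. The Laplace transform of $P_j$ is a polynomial in $1/s$, so it is $O(1)$. That of $N_j-P_j$ is $O(\sigma^{-1-\kappa-\varepsilon})$. Since $|s|\ll v$, relations (5) and (6) give (b).

Now assume (b). Let $t\ge2$, and put
$$\sigma:=1/t,\qquad h:=t^{-n-j},\qquad K(s):=\frac{\sinh hs}{hs},\qquad M(u):=\frac1{2h}\int_{u-h}^{u+h}N_j(w)\,dw.$$
As $N_j$ is nondecreasing,
$$M(t-h)\le N_j(t)\le M(t+h). \tag{7}$$
Let $u=t\pm h$ and
$$G(s):=\frac{Z(s)K(s)e^{su}}{s^{j+1}}.$$
By (6) and Laplace inversion, $M(u)$ is $(2\pi i)^{-1}$ times the integral of $G$ up the line $\operatorname{Re}s=\sigma$. The integral converges absolutely.

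In the half-plane $\operatorname{Re}s\le-\sigma$, the function $Z$ is holomorphic and bounded, and $|K(s)|\le e^{h|\operatorname{Re}s|}/(h|s|)$. Since $u>h$, moving the line to the left shows that the integral of $G$ along $\operatorname{Re}s=-\sigma$ vanishes. Thus
$$M(u)=\frac1{2\pi i}\left(\int_{\operatorname{Re}s=\sigma}-\int_{\operatorname{Re}s=-\sigma}\right)G(s)\,ds. \tag{8}$$

Join the parts of the two lines with $|\operatorname{Im}s|\le2\pi c$ by horizontal segments, to form a rectangle. Because $0<c\lambda_k\le1/4$, the only pole of $G$ in it is $s=0$, and $G=O(1)$ on the horizontal sides. By (2), the residue is
$$\frac1{2h}\int_{u-h}^{u+h}P_j(w)\,dw=P_j(t)+O(ht^{n+j-1})=P_j(t)+O(1).$$
On the remaining parts of the lines we use (5), together with $e^{su}=O(1)$ and $K(s)\ll\min(1,1/|hs|)$. Then (8) yields
$$M(u)-P_j(t)\ll1+\int_c^\infty\frac{F_\sigma(v)}{v^{j+1}}\min\Big(1,\frac1{hv}\Big)dv.$$
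Put $V:=t^{2n+j}$. As $F_\sigma\le t^n$, the range $v>V$ contributes $O(t^n/(hV))=O(1)$. By (b) and Lemma 2, the range $v\le V$ contributes $O(t^{\kappa+\varepsilon}(\log t)^{n+1})$. Since $\varepsilon$ is arbitrary, (a) follows from (7). ●

## 4. THE ASYMPTOTIC FORMULA

**Theorem 4.** *For all $n\ge2$, $j\ge0$ and $\varepsilon>0$,*
$$N_j(t)=P_j(t)+O\big(t^{\kappa(n,j)+\varepsilon}\big).$$

*Proof.* We verify condition (b) of Theorem 3. Let $v\ge c$ and $t:=1/\sigma$. We may assume that $t\ge2$, since otherwise $F_\sigma=O(1)$. Arrange the numbers $\sigma+\|v\lambda_k\|$ in increasing order as $\delta_0\le\cdots\le\delta_{n-1}$.

For $1\le r\le n-1$, let $I$ be the set of indices giving $\delta_0,\dots,\delta_r$, and let $x_k$ be an integer nearest to $v\lambda_k$. If these $x_k$ all vanish, then $\delta_r\ge c\min\lambda_k\gg1$. Otherwise Lemma 1 applies. In both cases $\delta_r\gg v^{-2/r-\varepsilon}$. Moreover, $\delta_0,\dots,\delta_{n-1}$ are all at least $1/t$. Hence
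$$\frac{\sigma F_\sigma(v)}{v^{j+1}}\ll v^{-j-1}\prod_{r=1}^{n-1}\min\big(t,\,v^{2/r+\varepsilon}\big). \tag{9}$$

The right side is $O(1)$ if $v\le1$ or $v\ge t^n$. If $v=t^a$ with $0\le a\le n$, it is at most $t^{g(a)+n^2\varepsilon}$, where
$$g(a):=\sum_{r=1}^{n-1}\min\Big(1,\frac{2a}r\Big)-(j+1)a.$$
The function $g$ is linear between consecutive points $a=k/2$, $0\le k\le n-1$, and decreases beyond the last of them. Since
$$g(k/2)=k+k(H_{n-1}-H_k)-(j+1)k/2,$$
its maximum is $\kappa(n,j)$. Thus (9) gives (b), as required. ●

**Corollary 5.** *The number of elements of $S$ up to $x$ is*
$$P_0(\log x)+O\big((\log x)^{(n-1)/\sqrt e+\varepsilon}\big).$$

*Proof.* For $k\ge1$ we have $H_{n-1}-H_k\le\log\frac{n-1}k$. The maximum of $y\big(\frac12+\log\frac{n-1}y\big)$ over $y>0$ is $(n-1)/\sqrt e$. So this number bounds $\kappa(n,0)$. ●

**Corollary 6.** *If $j\ge2H_{n-1}-1$, then $N_j(t)-P_j(t)$ is $O(t^\varepsilon)$ for every $\varepsilon>0$, but it is not $o(1)$.*

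*Proof.* For $k\ge1$ we have $\frac{1-j}2+H_{n-1}-H_k\le1-H_k\le0$, so that $\kappa(n,j)=0$. If the error were $o(1)$, then (6) would give $Z(\sigma+2\pi i/\lambda_1)=o(1/\sigma)$ as $\sigma\to0^+$. But $Z$ has a pole at $2\pi i/\lambda_1$. ●

## 5. SHORT INTERVALS AND GAPS

Replacing the simplex by a smooth weight removes the contribution of the proper subsets $I$. This lets us treat shorter intervals than Theorem 4 allows in general.

**Theorem 7.** *Let $0<\theta<(n-1)/2$. As $t\to\infty$, uniformly for $t^{-\theta}\le h\le1$,*
$$N_0(t+h)-N_0(t)\sim\frac{h\,t^{n-1}}{(n-1)!\,\lambda_1\cdots\lambda_n}.$$

*Proof.* Write $\lambda:=(\lambda_1,\dots,\lambda_n)$. Fix smooth, compactly supported functions $w$ on $\mathbf R^n$ and $\varphi$ on $\mathbf R$, on which constants may now depend, and consider
$$\Sigma:=\sum_{a\in\mathbf Z^n}w\Big(\frac at\Big)\varphi\Big(\frac{a\cdot\lambda-t}h\Big).$$
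Applying Fourier inversion to $\varphi$ and then Poisson summation in $a$, we obtain
$$\Sigma=ht^n\int_{-\infty}^\infty\hat\varphi(hv)e^{-2\pi itv}\sum_{x\in\mathbf Z^n}\hat w\big(t(x-v\lambda)\big)\,dv. \tag{10}$$

We claim that the terms with $x\ne0$ contribute $O(t^{-A})$ for every $A$. Choose $\theta'$ with $\theta<\theta'<(n-1)/2$.

If $|v|>t^{\theta'}$, then $h|v|\ge|v|^{1-\theta/\theta'}$. The sum of the absolute values of the terms in $x$ is $O(1)$, so the rapid decay of $\hat\varphi$ disposes of this range.

If $|v|\le t^{\theta'}$, then Lemma 1, with $r=n-1$ and $\varepsilon$ small, provides $\eta>0$ such that $t|x-v\lambda|\gg t^\eta$ for all $x\ne0$. At most one $x$ has $|x-v\lambda|<1/2$. The rapid decay of $\hat w$ therefore makes the sum over $x\ne0$ smaller than any power of $1/t$. This proves the claim.

The term $x=0$ in (10) equals
$$\int_{\mathbf R^n}w\Big(\frac yt\Big)\varphi\Big(\frac{y\cdot\lambda-t}h\Big)dy=ht^{n-1}\int_{-\infty}^\infty\varphi(u)\,W\Big(1+\frac{hu}t\Big)du,$$
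where $W(s)$ is the integral of $w$ over the hyperplane $y\cdot\lambda=s$ with respect to $\lambda_n^{-1}dy_1\cdots dy_{n-1}$. As $W$ is continuous,
$$\Sigma=\Big(W(1)\int\varphi+o(1)\Big)ht^{n-1}. \tag{11}$$

In this measure the simplex $\{y\ge0:\ y\cdot\lambda=1\}$ has volume $1/((n-1)!\,\lambda_1\cdots\lambda_n)$. Take $w$ and $\varphi$ with values in $[0,1]$. If they are supported in the open positive orthant and in $(0,1)$, respectively, then $\Sigma\le N_0(t+h)-N_0(t)$. If instead they equal $1$ near the simplex and on $[0,1]$, the reverse inequality holds for large $t$. In each case $W(1)\int\varphi$ can be made arbitrarily close to the volume of the simplex, so (11) gives the theorem. ●

**Corollary 8.** *For every $\theta<(n-1)/2$, consecutive elements $1<m<m'$ of $S$ satisfy*
$$m'-m\ll\frac m{(\log m)^\theta}.$$
*This is false for every $\theta>n-1$.*

*Proof.* For the first assertion we may assume that $\theta>0$, and we apply Theorem 7 with $t=\log m$ and $h=t^{-\theta}$. For the second, the case $h=1$ shows that $[x,ex]$ contains $O((\log x)^{n-1})$ elements of $S$. So it contains an interval of length $\gg x/(\log x)^{n-1}$ free of them. ●

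## APPENDIX. PROOF OF LEMMA 2

Let $\delta=(\delta_1,\dots,\delta_n)$ run over the $O((\log1/\sigma)^n)$ vectors whose entries lie in $\{\sigma,2\sigma,4\sigma,\dots\}\cap(0,1]$. For each of them put
$$A:=\{v\in[c,V]:\ \|v\lambda_k\|\le\delta_k\text{ for all }k\},\qquad\Delta:=\prod_k\delta_k,\qquad\eta:=\min_k\delta_k.$$
Given $v\in[c,V]$, choose each $\delta_k$ as small as possible subject to $v\in A$. Then $\sigma+\|v\lambda_k\|\ge\delta_k/2$, and so $F_\sigma(v)\le2^n/\Delta$. Hence it suffices to show, for each $\delta$, that
$$\frac1\Delta\int_A\frac{dv}{v^{j+1}}\ll C\sigma^{-\kappa}\log V. \tag{12}$$

Let $d\ge0$ be the distance between two points of $A\cup\{0\}$. Then $\|d\lambda_k\|\le2\delta_k$ for all $k$. If $d<c$, we have $\|d\lambda_k\|=d\lambda_k$, whence $d\ll\eta$. If $d\ge c$, we apply the hypothesis with $\eta$ in place of $\sigma$, and find
$$3^{-n}\Delta^{-1}\le F_\eta(d)\le Cd^{j+1}\eta^{-1-\kappa}.$$
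In this case, then, $d\ge D$, where
$$D:=\max\left(c,\ \Big(\frac{\eta^{1+\kappa}}{3^nC\Delta}\Big)^{1/(j+1)}\right).$$

It follows that $A$ does not meet $[0,D)$, and that it meets each interval $[iD,(i+1)D)$ in a set of diameter $O(\eta)$. Therefore
$$\frac1\Delta\int_A\frac{dv}{v^{j+1}}\ll\frac\eta\Delta\sum_{1\le i\le V/c}\frac1{(iD)^{j+1}}\ll\frac{\eta\log V}{\Delta D^{j+1}}\ll C\eta^{-\kappa}\log V.$$
Since $\eta\ge\sigma$, this proves (12). ●
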